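\documentclass[11pt]{article}
\usepackage[top=1in, right=1.4in, left=1.4in, bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\Bi}{\operatorname{Bi}}

\title{Cores of permutation monoids and MB-homogeneity beyond $\aleph_0$-categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

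\begin{document}
\maketitle

\begin{abstract}
Two structures are \emph{bimorphism equivalent} if each has a bijective homomorphism onto the other. Coleman, Evans and Gray proposed classifying MB-homogeneous graphs up to this relation, and Aranda and Hartman proved that every such graph is equivalent to a homogeneous one. We determine how much of this picture survives for arbitrary relational structures.

Every countable structure with an oligomorphic bimorphism monoid has a \emph{core}: an equivalent structure that embeds in every member of its equivalence class. This gives a complete invariant and a Fra\"{\i}ss\'e-type correspondence for MB-homogeneous structures up to bimorphism equivalence. Our main result is that, in contrast with the case of endomorphism monoids, the class need not contain any $\aleph_0$-categorical structure. We construct an MB-homogeneous structure in a finite ternary signature such that \emph{every} structure equivalent to it has $2^{\aleph_0}$ types and an undecidable theory. The same happens for a graph with an oligomorphic bimorphism monoid.
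\end{abstract}

The theorem of Engeler, Ryll-Nardzewski and Svenonius says that the automorphism group of a countably infinite structure is oligomorphic exactly when the structure is $\aleph_0$-categorical (see \cite{hodges}). For transformation monoids, oligomorphicity was defined by Ma\v{s}ulovi\'c and Pech \cite{MP}. The homomorphism-homogeneous structures of Cameron and Ne\v{s}et\v{r}il \cite{CN} provide many oligomorphic endomorphism monoids whose underlying structures are not $\aleph_0$-categorical. This extra generality disappears up to homomorphic equivalence. Pech and Pech \cite{PP} proved that a countable structure with an oligomorphic endomorphism monoid is homomorphically equivalent to a finite or $\aleph_0$-categorical one. Their result is closely related to Saracino's theorem on model companions \cite{saracino} and Bodirsky's theorem on cores \cite{bodirsky}. Passing to such a core is also the first step in the classification of homomorphism-homogeneous oriented graphs \cite{PPP}.

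Coleman, Evans and Gray \cite{CEG} began the corresponding study of \emph{permutation monoids}. A \emph{bimorphism} is a bijective homomorphism, and the closed submonoids of a countable symmetric group are the monoids $\Bi(\M)$ of bimorphisms of a structure $\M$ onto itself. Following Lockett and Truss \cite{LT}, $\M$ is \emph{MB-homogeneous} if each monomorphism between finite substructures extends to an element of $\Bi(\M)$. In a finite signature this makes $\Bi(\M)$ oligomorphic. Fra\"{\i}ss\'e-type theorems for these structures appear in \cite{CEG,coleman}. They determine a structure from its age up to a relation called bi-equivalence, but there are $2^{\aleph_0}$ bi-equivalence classes even among graphs. The authors of \cite{CEG} therefore turned to the coarser relation of \emph{bimorphism equivalence}, in which we ask only for a bimorphism in each direction. (In \cite{KM} this is called condensational equivalence.) They asked whether every MB-homogeneous graph is equivalent to one of five homogeneous graphs, and Aranda and Hartman \cite{AH} proved that it is.

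Two general problems lie behind that question. The first is to find canonical representatives and invariants for bimorphism equivalence. The second is to decide whether oligomorphic permutation monoids go beyond the $\aleph_0$-categorical world in an essential way. The results of \cite{AH} and \cite{PP} both suggest that they do not, and that every MB-homogeneous structure in a finite signature should be equivalent to an $\aleph_0$-categorical one.

This paper solves both problems. Section~\ref{s1} collects the extension properties we need. In Section~\ref{s2} we show that the equivalence class of an MB-homogeneous structure in a finite signature has a least member under embeddings, whose age is an explicit complete invariant (Theorem~\ref{core}). A least member also exists whenever the bimorphism monoid is oligomorphic (Corollary~\ref{oligocore}). Section~\ref{s3} contains the main result, Theorem~\ref{main}: there is an MB-homogeneous structure in a finite ternary signature whose equivalence class contains no $\aleph_0$-categorical structure, and no structure with a decidable theory. Section~\ref{s4} transfers this to graphs with oligomorphic bimorphism monoids (Theorem~\ref{graph}). It also determines for which of the six monoids of Lockett and Truss an $\aleph_0$-categorical representative always exists (Corollary~\ref{six}). We have not settled the second problem for MB-homogeneous structures in binary signatures.

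All signatures are relational, and all signatures and structures are countable. We allow the empty structure. Maps are written on the right and composed from left to right. A \emph{monomorphism} is an injective homomorphism, and an \emph{antimonomorphism} is an injective map preserving the negation of every relation. Thus a bijection is a monomorphism exactly when its inverse is an antimonomorphism. We write $\M\sim\N$ for bimorphism equivalence. Our reference for model theory is \cite{hodges}.

\section{Oligomorphic permutation monoids}\label{s1}

The \emph{forward orbit} of a tuple $\bar a$ under a transformation monoid is the set of its images. Two tuples are in the same \emph{strong orbit} if each lies in the forward orbit of the other. The monoid is \emph{oligomorphic} if it has finitely many strong orbits on $n$-tuples for each $n$.

Throughout, $\K$ denotes a class of finite structures closed under isomorphisms and substructures. It has \emph{finite profile} if it has finitely many isomorphism types of each size, and a structure has finite profile if its age does. This is automatic in a finite signature. A \emph{one-point extension in $\K$} is a pair $A\subseteq B$ of members of $\K$ with $|B\smallsetminus A|=1$.

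\begin{definition}
A structure $\N$ is \emph{$\K$-rich} if $\Age(\N)\subseteq\K$ and, for each one-point extension $A\subseteq B$ in $\K$, the following hold.
\begin{itemize}
\item Every monomorphism $A\to\N$ extends to a monomorphism $B\to\N$.
\item Every antimonomorphism $A\to\N$ extends to an antimonomorphism $B\to\N$.
\end{itemize}
\end{definition}

When $\K=\Age(\N)$ these are the extension properties of \cite{CEG}. It will be important that $\K$ may be larger than the age. The back and forth argument of \cite{CEG} applies without change.

\begin{lemma}\label{rich}
\begin{enumerate}[(1)]
\item An MB-homogeneous structure $\M$ is $\Age(\M)$-rich.
\item If $\M$ and $\N$ are $\K$-rich, then every monomorphism from a finite substructure of $\M$ into $\N$ extends to a bimorphism $\M\to\N$. In particular, both structures are MB-homogeneous and $\M\sim\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
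(1) We may assume $A\subseteq B\subseteq\M$. A monomorphism $A\to\M$ extends to a bimorphism, which we restrict to $B$. If $f:A\to\M$ is an antimonomorphism, extend $f^{-1}:Af\to A$ to $\gamma\in\Bi(\M)$ and restrict $\gamma^{-1}$ to $B$.

(2) Let $f:A\to\N$ be a monomorphism with $A\subseteq\M$ finite. Richness of $\N$ allows us to add any point of $\M$ to the domain of $f$. Richness of $\M$, applied to the antimonomorphism $f^{-1}$, allows us to add any point of $\N$ to its image. Alternate these steps along enumerations of the two structures. For the last assertion, take $\M=\N$, and then take $f$ to be empty.
\end{proof}

\begin{lemma}\label{expand}
The monoid $\Bi(\M)$ is oligomorphic if and only if $\M$ has an MB-homogeneous expansion $\M^*$ of finite profile with $\Bi(\M^*)=\Bi(\M)$.
\end{lemma}

\begin{proof}
In an MB-homogeneous structure, two tuples lie in the same strong orbit exactly when the map from one to the other is an isomorphism. So such a structure has finite profile exactly when its bimorphism monoid is oligomorphic. Now let $\M^*$ be obtained from $\M$ by adding every forward orbit of $\Bi(\M)$ as a relation. These relations are preserved by $\Bi(\M)$, so the monoid is unchanged. If $\bar a\mapsto\bar b$ is a monomorphism between finite substructures of $\M^*$, then $\bar b$ lies in the forward orbit of $\bar a$. Hence $\M^*$ is MB-homogeneous.
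\end{proof}

We shall use the Fra\"{\i}ss\'e-type theorem of \cite{CEG} in the following form. The class $\K$ has the \emph{mono-amalgamation property} (MAP) if, for all $A\subseteq B$ and $D$ in $\K$, every monomorphism $A\to D$ extends to a monomorphism from $B$ into some $D'\in\K$ having $D$ as a substructure. The \emph{antimono-amalgamation property} (AMAP) is the same statement for antimonomorphisms.

\begin{theorem}[\cite{CEG}]\label{fraisse}
A non-empty class $\K$ with countably many isomorphism types is the age of an MB-homogeneous structure if and only if it has the joint embedding property (JEP), the MAP and the AMAP.
\end{theorem}

\section{Threshold structures and cores}\label{s2}

The cores of \cite{bodirsky,PP} are made of tuples satisfying as many positive conditions as possible. Bimorphism equivalence also remembers tuples that satisfy as few as possible, so we must allow both kinds of extension, in any order.

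\begin{definition}
A one-point extension $A\subseteq B$ in $\K$ is \emph{maximal} if no other member of $\K$ can be obtained from $B$ by adding tuples that involve the new point to its relations. It is \emph{minimal} if the same holds for removing such tuples.

A \emph{threshold structure} over $\K$ is the union of a finite or infinite chain $\varnothing=A_0\subseteq A_1\subseteq\cdots$ in which each step is a maximal or a minimal one-point extension. Write $\T(\K)$ for the class of finite structures that embed in a threshold structure over $\K$, and put $\T(\M)=\T(\Age(\M))$.
\end{definition}

Suppose that $A\subseteq B$ is maximal and $\Age(\M)\subseteq\K$. Then any monomorphism $B\to\M$ that is an embedding on $A$ is an embedding. The same is true of antimonomorphisms when the extension is minimal. The terminology comes from the threshold graphs of Chv\'atal and Hammer \cite{CH}, which arise when $\K$ is the class of all finite graphs.

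\begin{proposition}\label{exists}
Let $\M$ be MB-homogeneous of finite profile, and let $\K=\Age(\M)$. There is a $\K$-rich threshold structure over $\K$.
\end{proposition}

\begin{proof}
A \emph{task} at $C\in\K$ consists of a one-point extension $A\subseteq B$ in $\K$ and a monomorphism or antimonomorphism $f:A\to C$. Up to isomorphism there are finitely many tasks at $C$.

Suppose that $C$ is a finite threshold structure and that $f$ is a monomorphism. Regard $C$ as a substructure of $\M$, and use Lemma~\ref{rich} to extend $f$ to a monomorphism $g:B\to\M$. If $Bg\subseteq C$, the task is already met. Otherwise $C\subseteq C\cup Bg$ is a one-point extension in $\K$. As the profile is finite, we can add tuples involving the new point so as to obtain a maximal extension $C'$ of $C$. Then $C'$ is a threshold structure and $g:B\to C'$ is still a monomorphism. If $f$ is an antimonomorphism, we remove tuples instead and obtain a minimal extension.

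Start with the empty structure and proceed in rounds. In each round, meet in turn all the tasks at the structure with which the round began. The union is a $\K$-rich threshold structure.
\end{proof}

\begin{proposition}\label{embeds}
Let $\M$ be MB-homogeneous, let $\gamma\in\Bi(\M)$, and let $T$ be a threshold structure over $\Age(\M)$. There is an embedding $e:T\to\M$ such that $e\gamma$ is also an embedding. Consequently $T$ embeds in every structure $\N\sim\M$.
\end{proposition}

\begin{proof}
We define $e$ along the chain $A_0\subseteq A_1\subseteq\cdots$ that gives $T$. Suppose that $e$ and $e\gamma$ are embeddings of $A_i$.

If the next step is maximal, extend $e$ to a monomorphism $e':A_{i+1}\to\M$. Both $e'$ and $e'\gamma$ are monomorphisms that restrict to embeddings of $A_i$, so both are embeddings. If the next step is minimal, extend $e\gamma$ to an antimonomorphism $h:A_{i+1}\to\M$ and put $e'=h\gamma^{-1}$. Now $e'$ and $e'\gamma$ are antimonomorphisms that restrict to embeddings of $A_i$, so again both are embeddings. In either case $e'$ extends $e$.

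Finally, let $\alpha:\M\to\N$ and $\beta:\N\to\M$ be bimorphisms, and apply this with $\gamma=\alpha\beta$. The map $e\alpha$ is a monomorphism. Its composite with the homomorphism $\beta$ is an embedding, so $e\alpha$ is an embedding.
\end{proof}

\begin{theorem}\label{core}
Let $\M$ be an MB-homogeneous structure of finite profile.
\begin{enumerate}[(1)]
\item There is an MB-homogeneous structure $\M_0\sim\M$ that embeds in every structure $\N\sim\M$.
\item $\Age(\M_0)=\T(\M)=\bigcap_{\N\sim\M}\Age(\N)$.
\item If $\M'$ is also MB-homogeneous of finite profile, then $\M\sim\M'$ if and only if $\T(\M)=\T(\M')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\M_0$ from Proposition~\ref{exists}. Then (1) follows from Lemma~\ref{rich} and Proposition~\ref{embeds}. The same proposition gives
\[
\Age(\M_0)\subseteq\T(\M)\subseteq\bigcap_{\N\sim\M}\Age(\N)\subseteq\Age(\M_0),
\]
which proves (2). By (2), $\T(\M)$ depends only on the equivalence class of $\M$. Conversely, if $\T(\M)=\T(\M')$, then $\M_0$ and $\M_0'$ are MB-homogeneous with the same age. They are equivalent by Lemma~\ref{rich}, and so $\M\sim\M'$.
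\end{proof}

We call $\M_0$ a \emph{core} of $\M$. Any two structures with the properties in (1) have the same age, so they are bi-equivalent in the sense of \cite{CEG}. We can now give a Fra\"{\i}ss\'e-type correspondence for bimorphism equivalence.

\begin{corollary}
Fix a finite signature. The map $\M\mapsto\T(\M)$ induces a bijection from MB-homogeneous structures, taken up to bimorphism equivalence, to the non-empty classes $\K$ that have the JEP, MAP and AMAP and satisfy $\T(\K)=\K$.
\end{corollary}

\begin{proof}
The class $\T(\M)=\Age(\M_0)$ has the three properties by Theorem~\ref{fraisse}, and $\T(\T(\M))=\T(\M_0)=\T(\M)$. The induced map is well defined and injective by Theorem~\ref{core}(3). It is surjective by Theorem~\ref{fraisse}.
\end{proof}

\begin{corollary}\label{oligocore}
If $\Bi(\M)$ is oligomorphic, there is a structure $\M_0\sim\M$ such that $\Bi(\M_0)$ is oligomorphic and $\M_0$ embeds in every structure $\N\sim\M$.
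\end{corollary}

\begin{proof}
Take $\M^*$ from Lemma~\ref{expand}, and let $\M_0^*$ be the threshold structure that Proposition~\ref{exists} provides for it. Let $\M_0$ be the reduct of $\M_0^*$ to the original signature. Then $\M_0\sim\M$, and $\Bi(\M_0)$ contains the oligomorphic monoid $\Bi(\M_0^*)$. Given bimorphisms $\alpha:\M\to\N$ and $\beta:\N\to\M$, we have $\alpha\beta\in\Bi(\M^*)$. Proposition~\ref{embeds} gives an embedding $e$ of $\M_0^*$ such that $e\alpha\beta$ is an embedding. As before, $e\alpha$ embeds $\M_0$ in $\N$.
\end{proof}

\section{A class with no $\aleph_0$-categorical member}\label{s3}

Our example consists of a partially ordered set $X$, a generic family of monotone binary relations on $X$, and a chain $Y$ that is cofinal with $X$. Bimorphisms may slide $Y$ upwards relative to $X$. This freedom is enough to make the structure MB-homogeneous. However, an equivalent structure still has a cofinal chain, and on any such chain the monotone relations define arbitrary finite configurations.

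\subsection{Construction of the structure}

\begin{definition}
A \emph{frame} consists of disjoint sets $X,Y,W$ and the following data.
\begin{itemize}
\item A strict partial order $<$ on $V=X\cup Y$ that is linear on $Y$.
\item For each $w\in W$, an upward closed subset $R_w$ of $\Pi=V^2\smallsetminus Y^2$. Here $\Pi$ is ordered by putting $(s,t)\leq(s',t')$ when $s'\leq s$ and $t\leq t'$.
\end{itemize}
We regard a frame as a structure on $X\cup Y\cup W$ in a finite signature $\sigma$. This has symbols for $X$, $Y$, $W$ and inequality, and for the nine relations
\begin{gather}
x<x',\qquad x\not<x',\qquad y<y',\qquad R_w(x,x'),\qquad \neg R_w(x,x'),\label{fixed}\\
x<y,\qquad y\not<x,\qquad R_w(x,y),\qquad \neg R_w(y,x),\label{moving}
\end{gather}
where $x,x'\in X$, $y,y'\in Y$ and $w\in W$. Let $\C$ be the class of finite frames.
\end{definition}

A frame is determined by its $\sigma$-structure. Being a frame is a condition on substructures with at most five points, so $\C$ is defined by finitely many forbidden substructures. We use subscripts, as in $X_A$ and $V_A$, to indicate the frame concerned.

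An injective map $f$ between frames is a monomorphism exactly when it preserves the three sorts, preserves the order on $Y$, and satisfies the following for all $x\in X$, $s,t\in V$ and $w\in W$:
\begin{enumerate}[(M1)]
\item $x<t$ implies $xf<tf$, and $R_w(x,t)$ implies $R_{wf}(xf,tf)$;
\item $sf<xf$ implies $s<x$, and $R_{wf}(sf,xf)$ implies $R_w(s,x)$.
\end{enumerate}
As $f$ is injective, the statements about $<$ also hold for $\leq$.

An antimonomorphism also preserves the sorts and the order on $Y$, and it satisfies the converses of the four implications. The \emph{dual} of a frame is obtained by reversing the order and transposing every $R_w$, and is again a frame. A map is therefore an antimonomorphism between two frames exactly when it is a monomorphism between their duals.

\begin{proposition}\label{amalg}
The class $\C$ has the JEP, the MAP and the AMAP.
\end{proposition}

\begin{proof}
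For the JEP, take the disjoint union of two frames $A$ and $B$, put all of $V_A$ below all of $V_B$, and replace each $R_w$ by the upward closed set it generates. By duality, it remains only to prove the MAP, and by induction we may add one point at a time.

So let $B=A\cup\{b\}$ and $D$ be finite frames, and let $f:A\to D$ be a monomorphism. We extend $D$ by a new point $b'$, of the same sort as $b$, so that $g=f\cup\{(b,b')\}$ is a monomorphism.

\medskip
\noindent\textbf{Case 1} ($b\in W$). Let $R_{b'}$ be the upward closed set generated by the pairs $(xf,tf)$ with $x\in X_A$, $t\in V_A$ and $R_b(x,t)$. Then (M1) holds. Suppose $R_{b'}(sf,x'f)$ with $x'\in X_A$. For one of the generating pairs we have $sf\leq xf$ and $tf\leq x'f$. By (M2) for $f$, we get $s\leq x$ and $t\leq x'$. Hence $R_b(s,x')$, as required.

\medskip
\noindent\textbf{Case 2} ($b\in Y$). First suppose that some element of $Y_A$ lies above $b$. Let $y$ be the least such element, and put $z=yf$. Insert $b'$ as a twin immediately below $z$. That is, for $d\in V_D$ put $d<b'$ when $d<z$, and $b'<d$ when $z\leq d$. Let each new $R_w$ be the preimage of the old one under the map that collapses $b'$ to $z$. This gives a frame, and $g$ preserves the order on $Y$.

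If $x<b$ or $R_w(x,b)$ holds, then the same statement holds with $y$ in place of $b$. By (M1) for $f$ it passes to $z$, and so to $b'$. If $b'<xf$ or $R_{wf}(b',xf)$ holds, then the same statement holds with $z$ in place of $b'$. By (M2) for $f$ it pulls back to $y$, and then to $b$ because $b<y$.

If no element of $Y_A$ lies above $b$, put $b'$ above all of $V_D$. For all $x\in X_D$ and $w\in W_D$, let $R_w(x,b')$ hold and let $R_w(b',x)$ fail. This gives a frame, and the new instances of (M1) and (M2) are trivial.

\medskip
\noindent\textbf{Case 3} ($b\in X$). For $d\in V_D$ define
\begin{align*}
d<b'&\iff d\leq xf\text{ for some }x\in X_A\text{ with }x<b,\\
b'<d&\iff tf\leq d\text{ for some }t\in V_A\text{ with }b<t.
\end{align*}
If $d<b'<d'$, then $d\leq xf<tf\leq d'$ for suitable $x$ and $t$, by (M1). So we have a partial order that induces the original order on $V_D$. The order part of (M1) holds for $g$ by definition. For (M2), if $sf<b'$ then $sf\leq xf$ with $x<b$, so $s\leq x<b$. Likewise, if $b'<xf$ then $tf\leq xf$ with $b<t$, so $b<t\leq x$.

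For $w\in W_D$ outside the image of $f$, let the new $R_w$ be the upward closed set generated by the old one. It contains no further pairs from $D$. For $w=uf$, let it be generated by the old $R_w$ together with the pairs
\[
(xg,tg)\qquad(x\in X_B,\ t\in V_B,\ R_u(x,t)).
\]
This ensures (M1). Two things remain to be checked.

First, no further pairs from $D$ have been added. Suppose that $(d,d')\in\Pi_D$ lies above a displayed pair, so that $d\leq xg$ and $tg\leq d'$. By the definition of the order, there are $x_1\in X_A$ and $t_1\in V_A$ with
\[
x_1\leq x,\qquad t\leq t_1,\qquad d\leq x_1f,\qquad t_1f\leq d'.
\]
(Take $x_1=x$ if $x\neq b$, and $t_1=t$ if $t\neq b$.) Then $R_u(x_1,t_1)$ holds. By (M1) for $f$, the pair $(x_1f,t_1f)$ belongs to the old $R_w$, and hence so does $(d,d')$.

Second, (M2) holds. Suppose $R_w(sg,xg)$, where $s\in V_B$ and $x\in X_B$. If this pair lies above a displayed pair $(x'g,tg)$, then the order part of (M2) gives $s\leq x'$ and $t\leq x$, so $R_u(s,x)$. Otherwise $sg\leq d$ and $d'\leq xg$ for a pair $(d,d')$ in the old $R_w$. Again by the definition of the order, there are $s_1\in V_A$ and $x_1\in X_A$ with
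\[
s\leq s_1,\qquad x_1\leq x,\qquad s_1f\leq d,\qquad d'\leq x_1f.
\]
So $(s_1f,x_1f)$ belongs to the old $R_w$. By (M2) for $f$ we obtain $R_u(s_1,x_1)$, and therefore $R_u(s,x)$.
\end{proof}

By Theorem~\ref{fraisse} there is an MB-homogeneous structure $\F$ with age $\C$. It is a countably infinite frame, and from now on $X$, $Y$ and $W$ denote its sorts. Call a binary relation $S$ on a linear order \emph{monotone} if $S(i,j)$, $i'\leq i$ and $j\leq j'$ together imply $S(i',j')$.

\begin{lemma}\label{generic}
The following hold in $\F$.
\begin{enumerate}[(1)]
\item Every $x\in X$ lies below some $y\in Y$, and every $y\in Y$ lies below some $x\in X$.
\item If $x_0<\cdots<x_m$ in $X$ and $S$ is a monotone relation on $\{0,\ldots,m\}$, then there is $w\in W$ such that $R_w(x_i,x_j)\iff S(i,j)$ for all $i,j\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each statement describes a one-point extension in $\C$, and $\F$ is $\C$-rich. Use the extension of monomorphisms for the first half of (1) and for (2), and the extension of antimonomorphisms for the second half of (1). In (2) we use that both $R_w$ and its negation on $X^2$ are in the signature.
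\end{proof}

\subsection{The structures equivalent to $\F$}

\begin{lemma}\label{chain}
Let $\N\sim\F$. Then $\N$ has a definable linear order $Y$, a definable family $(\rho_w)_{w\in W}$ of monotone relations on $Y$, and elements $z_0<z_1<\cdots$ of $Y$ with the following property. For every $m$ and every monotone relation $S$ on $\{0,\ldots,m\}$, there is $w\in W$ such that
\[
\rho_w(z_i,z_j)\iff S(i,j)\qquad\text{for all }i,j\leq m.
\]
\end{lemma}

\begin{proof}
Identify the domains using a bimorphism $\F\to\N$. Each relation of $\F$ is then contained in the corresponding relation of $\N$, and there is a bimorphism $\gamma:\N\to\F$. In particular $\gamma\in\Bi(\F)$, so $\gamma$ both preserves and reflects the sorts and the relations in \eqref{fixed} of $\F$. It follows that these have the same interpretation in $\N$ as in $\F$.

Let $P$ be the interpretation in $\N$ of the symbol for $x<y$ in \eqref{moving}. Then $P\subseteq X\times Y$, and
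\[
x<y\text{ in }\F\quad\Longrightarrow\quad P(x,y)\quad\Longrightarrow\quad x\gamma<y\gamma\text{ in }\F.
\]
For $x\in X$ and $y\in Y$, define in $\N$
\begin{align*}
x\prec y&\iff P(x,y')\text{ for some }y'\leq y\text{ in }Y,\\
y\prec x&\iff x'<x\text{ for every }x'\in X\text{ with }x'\prec y.
\end{align*}
The first condition is preserved when $y$ increases, and the second when $y$ decreases. Also $x\prec y\prec x'$ implies $x<x'$.

By Lemma~\ref{generic}(1), every $x$ has some $y$ with $x\prec y$. Given $y$, the same lemma and the surjectivity of $\gamma$ provide $x\in X$ with $y\gamma<x\gamma$ in $\F$. If $P(x',y')$ and $y'\leq y$, then $x'\gamma<y'\gamma\leq y\gamma<x\gamma$, so $x'<x$. Hence $y\prec x$. We can therefore choose a sequence
\[
x_0\prec y_0\prec x_1\prec y_1\prec\cdots .
\]
Here $x_i<x_{i+1}$. Also $y_i<y_{i+1}$, since otherwise $x_{i+1}\prec y_i\prec x_{i+1}$. Put $z_i=y_{2i}$, and define
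\[
\rho_w(y,y')\iff(\exists x,x'\in X)\,\bigl(y\prec x\ \wedge\ x'\prec y'\ \wedge\ R_w(x,x')\bigr).
\]
Each $\rho_w$ is monotone.

Given $S$, use Lemma~\ref{generic}(2) to find $w$ such that
\[
R_w(x_a,x_b)\iff S(\lfloor a/2\rfloor,\lfloor b/2\rfloor)\qquad(a,b\leq 2m+1).
\]
If $S(i,j)$ holds, then $x_{2i+1}$ and $x_{2j}$ witness $\rho_w(z_i,z_j)$. Conversely, suppose that $x$ and $x'$ witness $\rho_w(z_i,z_j)$. Then $x_{2i}\prec z_i\prec x$ and $x'\prec z_j\prec x_{2j+1}$, so $x_{2i}<x$ and $x'<x_{2j+1}$. Since $R_w$ is upward closed, $R_w(x_{2i},x_{2j+1})$ holds, and this gives $S(i,j)$.
\end{proof}

By a \emph{digraph} we mean a non-empty set with an arbitrary binary relation. A structure \emph{uniformly interprets all finite digraphs} if there are fixed formulas, with a tuple of parameter variables $\bar p$, with the following property. For each finite digraph, some choice of $\bar p$ makes the formulas define a set, an equivalence relation on it, and a binary relation on the quotient that is isomorphic to the given digraph.

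The elements $z_i$ in Lemma~\ref{chain} need not form a definable set. The next proof replaces them by definable blocks.

\begin{lemma}\label{interpret}
Every structure $\N\sim\F$ uniformly interprets all finite digraphs.
\end{lemma}

\begin{proof}
Fix $\ell\geq1$ and put $m=3\ell-1$. Apply Lemma~\ref{chain} to the monotone relation ``$i\leq t\leq j$ for some $t\equiv1\pmod 3$'' on $\{0,\ldots,m\}$, obtaining a parameter $w_0$. Let
\[
D=\{y\in Y: z_0\leq y\leq z_m\text{ and }\rho_{w_0}(y,y)\}.
\]
This set contains $z_{3i+1}$ for each $i<\ell$. For $i<\ell-1$ it misses the interval $[z_{3i+2},z_{3i+3}]$, because a point of $D$ in that interval would give $\rho_{w_0}(z_{3i+2},z_{3i+3})$ by monotonicity. So $D$ is the disjoint union of the non-empty \emph{blocks}
\[
D_i=D\cap[z_{3i},z_{3i+2}]\qquad(0\leq i<\ell).
\]

Let $S$ be a monotone relation on $\{0,\ldots,\ell-1\}$. Apply Lemma~\ref{chain} to the relation $S(\lfloor a/3\rfloor,\lfloor b/3\rfloor)$, obtaining a parameter $w$. For $y\in D_i$ and $y'\in D_j$ we have
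\[
\rho_w(z_{3i+2},z_{3j})\ \Longrightarrow\ \rho_w(y,y')\ \Longrightarrow\ \rho_w(z_{3i},z_{3j+2}).
\]
Both outer statements are equivalent to $S(i,j)$. Thus $\rho_w$ induces exactly $S$ on the blocks.

Taking $S$ to be $i<j$, we see that the partition into blocks and the order on the blocks are definable with one further parameter. We identify the quotient with $\{0,\ldots,\ell-1\}$. Every $w\in W$ defines a subset
\[
Z_w=\{i:\rho_w(y,y)\text{ for all }y\in D_i\}
\]
of the quotient. Every subset $Z$ arises in this way, because the relation ``$i<j$, or $i=j$ and $i\in Z$'' is monotone. Hence quantification over $W$ simulates quantification over all subsets of the quotient.

For $r\geq1$ the relation $i+r\leq j$ is monotone. With one parameter we can therefore define it, and also the relation $j=i+r$. We can then define congruence modulo $r$. Indeed, $i\equiv j\pmod r$ exactly when $j$ belongs to every set $Z$ that contains $i$ and satisfies $a\in Z\iff a+r\in Z$ for all $a$ with $a+r<\ell$.

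Finally, let $E$ be a binary relation on $\{0,\ldots,n-1\}$. Take $\ell=n(n+1)$ and
\[
Z=\{a<\ell:(a\bmod n,\ a\bmod(n+1))\in E\}.
\]
The first $n$ blocks are defined by the failure of $0+n\leq j$. By the Chinese remainder theorem, for $p,q<n$ we have
\[
E(p,q)\iff(\exists a\in Z)\,\bigl(a\equiv p \ (\mathrm{mod}\ n)\ \wedge\ a\equiv q\ (\mathrm{mod}\ n+1)\bigr).
\]
The formulas used do not depend on $n$ or $E$. The parameters are $z_0$, $z_m$, $w_0$, and one element of $W$ for each of the order, the two moduli and the set $Z$.
\end{proof}

The last step is a standard use of interpretations with parameters. It relies on the theorem of Trakhtenbrot and Lavrov \cite{trakhtenbrot,lavrov}: in the language of one binary relation, no recursive set contains every valid sentence while omitting every sentence that fails in some finite structure.

\begin{lemma}\label{wild}
If a structure in a finite signature uniformly interprets all finite digraphs, then its theory is undecidable and has $2^{\aleph_0}$ types over the empty set. In particular, the structure is not $\aleph_0$-categorical.
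\end{lemma}

\begin{proof}
For a sentence $\theta$ about digraphs, let $\theta^*$ say that $\theta$ holds in the interpreted digraph for every $\bar p$ for which the formulas define a digraph. The sentence $\theta^*$ is true if $\theta$ is valid, and false if $\theta$ fails in a finite digraph. So the theory is undecidable.

For $J\subseteq\{2,3,\ldots\}$, consider the formulas in $\bar p$ which say that the interpreted digraph has a directed cycle of length $j$ for each $j\in J$, and none of length $j$ for each other $j\geq2$. Disjoint unions of cycles and a point show that this set of formulas is finitely satisfiable. Different sets $J$ give incompatible conditions, and hence different types.
\end{proof}

Combining Proposition~\ref{amalg} with Lemmas~\ref{interpret} and \ref{wild} gives our main result.

\begin{theorem}\label{main}
There is a countably infinite MB-homogeneous structure $\F$, in a finite signature of maximal arity three, with the following properties.
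\begin{enumerate}[(1)]
\item The age of $\F$ is defined by finitely many forbidden substructures, and $\Bi(\F)$ is oligomorphic.
\item Every structure bimorphism equivalent to $\F$ uniformly interprets all finite digraphs, has $2^{\aleph_0}$ types, and has an undecidable theory.
\end{enumerate}
In particular, $\F$ is not bimorphism equivalent to any $\aleph_0$-categorical structure. \qed
\end{theorem}

\begin{remark}
Every reduct of a homogeneous structure in a finite signature is finite or $\aleph_0$-categorical. So the theorem of Aranda and Hartman cannot be extended to ternary signatures even if we allow the homogeneous representative to carry finitely many additional relations.
\end{remark}

\section{Graphs and worked examples}\label{s4}

We first identify the cores of MB-homogeneous graphs.

\begin{example}
Let $\K$ be the class of all finite graphs, which is the age of the random graph. A maximal extension adds a vertex adjacent to all the earlier ones, and a minimal extension adds a vertex adjacent to none. So $\T(\K)$ is the class of finite threshold graphs. Any infinite chain that uses both steps infinitely often is $\K$-rich, and its union is a core of the random graph. These are the graphs determined by binary sequences in \cite{CEG}. They are not homogeneous, so a core need not be homogeneous even when its class contains a homogeneous structure.

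For the disjoint union of infinitely many infinite cliques, a maximal extension of a non-empty graph enlarges a clique, and a minimal extension starts a new one. Hence $\T$ is the whole age. The same is true of the complete graph and, by symmetry, of the complements of these two graphs. By \cite{AH}, this accounts for all countably infinite MB-homogeneous graphs.
\end{example}

The situation changes if we ask only that the bimorphism monoid of a graph be oligomorphic. Let $R_1,\ldots,R_s$ list the symbols of $\sigma$. We regard each as ternary by repeating the last coordinate where necessary. Put $n=10s+10$. For a countably infinite $\sigma$-structure $\M$ with domain $M$, let $\Gamma(\M)$ be the graph on $M\sqcup(M^3\times\{1,\ldots,n\})$ with the following edges, for each $\bar v=(v_1,v_2,v_3)\in M^3$:
\begin{enumerate}[(a)]
\item $(\bar v,i)$ is joined to $(\bar v,j)$ whenever $0<|i-j|\leq2$;
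\item $v_1$, $v_2$ and $v_3$ are joined to $(\bar v,1)$, $(\bar v,4)$ and $(\bar v,7)$ respectively;
\item $(\bar v,10j)$ is joined to $(\bar v,10j+5)$ whenever $R_j(\bar v)$ holds.
\end{enumerate}
We call $\{\bar v\}\times\{1,\ldots,n\}$ the \emph{gadget} of $\bar v$.

\begin{lemma}\label{coding}
The bimorphisms of $\Gamma(\M)$ are exactly the maps induced by bimorphisms of $\M$. Every graph equivalent to $\Gamma(\M)$ is isomorphic to $\Gamma(\N)$ for some $\N\sim\M$, and $\N$ is definable in $\Gamma(\N)$.
\end{lemma}

\begin{proof}
A bimorphism of $\M$ clearly induces one of $\Gamma(\M)$. Conversely, let $\delta\in\Bi(\Gamma(\M))$. The edges that lie in triangles are exactly those of type (a). The elements of $M$ are the vertices of infinite degree, and they are also the vertices lying in no triangle. So $\delta$ maps $M$ into $M$ and gadget vertices to gadget vertices, and it therefore permutes $M$.

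Since $\delta$ preserves edges of type (a), it maps each gadget onto a gadget. In doing so it induces an automorphism of the finite graph on $\{1,\ldots,n\}$ given by (a). In that graph only $1$ and $n$ have degree two. The vertex $(\bar v,1)$ has a neighbour in $M$ and $(\bar v,n)$ does not, so the automorphism fixes $1$. It then fixes $2$ and $3$, which are the neighbours of $1$ and have different degrees. Inductively it fixes $i+2$, the only neighbour of $i$ not already known to be fixed. The edges of type (b) now show that $(\bar v,i)\delta=(\bar v\delta,i)$. Those of type (c) show that $\delta$ restricts to a bimorphism of $\M$.

Now let $\alpha:\Gamma(\M)\to\Delta$ and $\beta:\Delta\to\Gamma(\M)$ be bimorphisms, and identify the vertex sets using $\alpha$. Then $\alpha\beta$ is induced by some $\gamma\in\Bi(\M)$. Let $\M'$ be the structure on $M$ whose relations are the preimages under $\gamma$ of those of $\M$. The edge set of $\Delta$ lies between those of $\Gamma(\M)$ and $\Gamma(\M')$, and these differ only in edges of type (c). So $\Delta=\Gamma(\N)$ for a structure $\N$ whose relations lie between those of $\M$ and $\M'$. The identity map and $\gamma$ show that $\N\sim\M$.

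Finally, in $\Gamma(\N)$ the set $M$ and the edges of type (a) are definable using triangles. The argument above shows that the numbering of each gadget is definable as well. The relations of $\N$ can then be read from the edges of types (b) and (c).
\end{proof}

\begin{theorem}\label{graph}
There is a countable graph $\Gamma$ such that $\Bi(\Gamma)$ is oligomorphic, but every graph bimorphism equivalent to $\Gamma$ has $2^{\aleph_0}$ types and an undecidable theory.
\end{theorem}

\begin{proof}
Take $\Gamma=\Gamma(\F)$. A $k$-tuple of vertices is specified by at most $3k$ elements of $\F$ and a bounded amount of further data. Since $\Bi(\F)$ is oligomorphic, so is $\Bi(\Gamma)$. By Lemmas~\ref{coding} and \ref{interpret}, every graph equivalent to $\Gamma$ uniformly interprets all finite digraphs, and Lemma~\ref{wild} applies.
\end{proof}

Lockett and Truss \cite{LT} consider six monoids attached to a structure. Their elements are, respectively, the endomorphisms, epimorphisms (surjective endomorphisms), monomorphisms, bimorphisms, embeddings and automorphisms. We can now compare all six.

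\begin{corollary}\label{six}
For each of these six kinds of map, consider the following statement: whenever the corresponding monoid of $\M$ is oligomorphic, there is a finite or $\aleph_0$-categorical structure $\N$ with maps of that kind from $\M$ to $\N$ and from $\N$ to $\M$. The statement is true for endomorphisms, monomorphisms, embeddings and automorphisms. It is false for epimorphisms and bimorphisms.
\end{corollary}

\begin{proof}
The positive cases follow from known results. For automorphisms the statement is the Ryll-Nardzewski theorem, and for endomorphisms it is the theorem of \cite{PP} quoted in the introduction. In the latter case, \cite{bodirsky} allows us to choose $\N$ so that all its endomorphisms are embeddings. The homomorphism $\N\to\M$ is then an embedding. Applying this to the expansion of $\M$ by inequality gives the statement for monomorphisms. Adding the complements of all relations as well gives it for embeddings.

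For bimorphisms, use Theorem~\ref{main}. Since inequality belongs to $\sigma$, every epimorphism of $\F$ is a bimorphism. If $\alpha:\F\to\N$ and $\beta:\N\to\F$ are surjective homomorphisms, then $\alpha\beta$ is bijective, and hence so are $\alpha$ and $\beta$. So $\F$ is also a counterexample for epimorphisms.
\end{proof}

Two natural cases lie between the theorem of Aranda and Hartman and Theorem~\ref{main}. Our construction makes essential use of a ternary relation. The graph of Theorem~\ref{graph} does not remove this restriction, since by \cite{AH} it cannot be MB-homogeneous.

\begin{question}
Is every countably infinite MB-homogeneous structure in a finite binary signature bimorphism equivalent to an $\aleph_0$-categorical structure?
\end{question}

The construction also depends on having several relations, some of which are fixed by every bimorphism. With a single symmetric relation we know of no comparable example.

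\begin{question}
Let $k\geq3$. Is every countably infinite MB-homogeneous $k$-uniform hypergraph complete, null, or bimorphism equivalent to the random $k$-uniform hypergraph?
\end{question}

\end{document}
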